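\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Jj}{\mathcal J}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Uu}{\mathcal U}
\newcommand{\FFF}{\mathfrak F}
\newcommand{\cC}{\boldsymbol C}
\newcommand{\cCb}{\overline{\boldsymbol C}}
\newcommand{\Mb}{\overline M}
\newcommand{\nn}{\boldsymbol n}
\newcommand{\xx}{\boldsymbol x}
\newcommand{\xb}{\overline{\boldsymbol x}}
\newcommand{\yy}{\boldsymbol y}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\ceil}[1]{\lceil#1\rceil}
\newcommand{\fpart}[1]{\langle#1\rangle}
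\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\card}{card}

\title{Square integrable forms and Naie's formula\\
for the irregularity of abelian multiple planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Naie's formula for the irregularity of an abelian covering of the plane
is given a short proof, based on the orthogonality of characters.
\end{abstract}

\section{Introduction}

Let $f(u,v)=0$ be a reduced complex plane curve $C$ of degree $d$,
transverse to the line at infinity.  The irregularity of the multiple
plane $z^n=f(u,v)$, first studied by O.~Zariski \cite{Za}, is given by
\begin{equation}\label{eq:cyclic}
  q=\sum_\xi h^1\big(\PP^2,\Oo_{\PP^2}(-3+\xi d)\otimes\Jj(\xi\cdot C)\big),
\end{equation}
where $\xi$ runs over the jumping numbers of $C$ in $(0,1)$ for which
$\xi n$ and $\xi d$ are integers; see \cite{Na1}.  In
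\cite[Theorem~3.9]{Na}, D.~Naie generalized this to abelian coverings
and to an arbitrary line at infinity.  The jumping numbers then become
the \emph{distinguished faces} of an arrangement of hyperplanes attached
to mixed multiplier ideals.  Our purpose is to give a short proof of his
theorem.

Let $p:Y\to\PP^2$ be any smooth model of the covering.  There are two
steps.
\begin{enumerate}
\item
The sheaf $p_*\omega_Y$ and the multiplier ideals are both described by
the convergence of integrals.  The orthogonality of characters splits
the integral that describes $p_*\omega_Y$ into a sum of integrals that
describe multiplier ideals.  This one identity, (\ref{eq:parseval})
below, computes $p_*\omega_Y$.
\item
If a character does not lie on a distinguished face, the degree of the
corresponding $\QQ$-divisor can be lowered without changing its
multiplier ideal.  Its contribution is then zero by Nadel's theorem.
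\end{enumerate}
The first step uses only the function field of the covering.  We never
normalize the covering, examine its singularities or lift the group
action to $Y$, and one computation serves for all positions of the line
at infinity.  Besides resolution of singularities and Serre duality, we
quote only the vanishing theorems of Grauert--Riemenschneider and of
Nadel.

Two lemmas on multiplier ideals are proved in \S\ref{s:walls}.  The
theorem is stated and proved in \S\ref{s:irregularity} and illustrated
in \S\ref{s:examples}.  The appendix checks that our description of the
walls is compatible with the one in \cite{Na}.

Earlier proofs obtain the first step differently.  In \cite{Na} the
covering is pulled back to a log resolution, and its eigensheaves are
followed through R.~Pardini's normalization algorithm \cite{Pa}, with a
separate computation when the line at infinity is not transverse.
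N.~Budur \cite[Corollary~1.13]{Bu} proves the decomposition
(\ref{eq:sum}) for abelian coverings of any smooth projective variety.
He uses parabolic line bundles to describe the same eigensheaves, which
in the cyclic case are those of H.~Esnault and E.~Viehweg
\cite[\S3]{EV}.  A.~Libgober \cite[\S\S1.5, 3.1]{Li} treats the
transverse case through the adjoint ideal of a complete intersection
model and his ideals of quasiadjunction; the idea of computing $q$ from
the direct image of $\omega_Y$ is already there.  The integrability
criteria we use are classical (see \cite[Chapter~5]{De} and
\cite[\S9.3.D]{La}), and a related description of multiplier ideals, as
traces from alterations, is given in \cite[\S8]{BST}.  The perturbation
in the second step is Naie's.  What this note contributes is the direct
computation in the first step and the shorter treatment of the walls.

\section{Mixed multiplier ideals, integrals and walls}
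\label{s:walls}

Let $\cC=(C_1,\ldots,C_t)$ be a list of plane curves of degrees $d_i$,
and let $C=\sum_iC_i$.  In this section $C$ need not be reduced.  For
$\xx=(x^1,\ldots,x^t)\in\RR^t$ put
\[
  \xx\cdot\cC=\sum_ix^iC_i,\qquad h_{\cC}(\xx)=\sum_id_ix^i .
\]
We call $h_{\cC}$ the \emph{height}.  Fix a log resolution
$\mu:X\to\PP^2$ of $C$, obtained by blowing up points over $C$.  Let
$E_\alpha$ be all the components of $\mu^{-1}(C)$, exceptional or not,
and write
\[
  K_\mu=K_X-\mu^*K_{\PP^2}=\sum_\alpha k^\alpha E_\alpha,\qquad
  \mu^*(\xx\cdot\cC)=\sum_\alpha e^\alpha(\xx)E_\alpha .
\]
Each $e^\alpha$ is a non-zero linear form with non-negative integer
coefficients.  For $\xx\in\RR_{\geq0}^t$, the \emph{mixed multiplier
ideal} is
\[
  \Jj(\xx\cdot\cC)
  =\mu_*\Oo_X\Big(K_\mu-\sum_\alpha\floor{e^\alpha(\xx)}E_\alpha\Big)
  \subset\Oo_{\PP^2}.
\]
We shall use the following cases of the two vanishing theorems.
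\begin{description}
\item[Grauert--Riemenschneider]
\cite[Theorem~4.3.9]{La}.  If $Y$ is a smooth projective surface and
$p:Y\to\PP^2$ is a surjective morphism, then $R^ip_*\omega_Y=0$ for
$i>0$.
\item[Nadel]
\cite[Theorem~9.4.8]{La}.  If $\xx\in\QQ_{\geq0}^t$ and $k$ is an
integer with $k>h_{\cC}(\xx)$, then
$H^1(\PP^2,\Oo_{\PP^2}(k-3)\otimes\Jj(\xx\cdot\cC))=0$.
\end{description}

For a $2$-form $\theta$, write $|\theta|^2=\theta\wedge\overline\theta$.
The fractional part of a real number $b$ is denoted by $\fpart b$.

\begin{lem}\label{l:integrals}
Let $P\in\PP^2$, let $u,v$ be affine coordinates around $P$, let $f_i$
be an affine equation of $C_i$, and let $B$ be a sufficiently small ball
centred at $P$.
\begin{enumerate}
\item[\rm(i)]
Let $p:Y\to\PP^2$ be as above.  A rational $2$-form $\theta$ on $Y$
belongs to $(p_*\omega_Y)_P$ if and only if
$\int_{p^{-1}(B)}|\theta|^2<\infty$.
\item[\rm(ii)]
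A rational function $g$ belongs to $\Jj(\xx\cdot\cC)_P$ if and only if
$\int_B|g\,du\wedge dv|^2\prod_i|f_i|^{-2x^i}<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\phi(u_1,v_1)$ be meromorphic near the origin of $\CC^2$, and let
$0\leq b,c<1$.  Then
\begin{equation}\label{eq:local}
  |\phi|^2|u_1|^{-2b}|v_1|^{-2c}\text{ is integrable near }0
  \iff \phi\text{ is holomorphic at }0.
\end{equation}
Indeed, the weight is integrable and bounded away from zero, and
$|\phi|^2$ is not integrable near a general point of a polar curve.

Since $p$ and $\mu$ are proper, each condition in the statement can be
tested at the points of the fibre over $P$.  Thus (i) is
(\ref{eq:local}) with $b=c=0$.  For (ii), take coordinates at a point of
$\mu^{-1}(P)$ in which $\mu^*(\xx\cdot\cC)=b\{u_1=0\}+c\{v_1=0\}$, and
write
\[
  \mu^*(g\,du\wedge dv)=\phi\,u_1^{\floor b}v_1^{\floor c}\,du_1\wedge dv_1 .
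\]
Up to a positive continuous factor, the pulled-back integrand is
$|\phi|^2|u_1|^{-2\fpart b}|v_1|^{-2\fpart c}$.  By (\ref{eq:local}) it
is integrable exactly when $\phi$ is holomorphic, that is, when $g$ is a
local section of
$\Oo_X(K_\mu-\sum_\alpha\floor{e^\alpha(\xx)}E_\alpha)$.
\end{proof}

By its definition, $\Jj(\xx\cdot\cC)$ can change only at the hyperplanes
$e^\alpha(\xx)=r$ with $r$ a positive integer.  We call these the
\emph{candidates}.  They form a locally finite family.

\begin{definition}\label{d:wall}
A candidate $H$ is a \emph{jumping wall} if it contains a point
$\yy\in(0,1)^t$, lying on no other candidate, near which
$\Jj(\xx\cdot\cC)$ takes different values on the two sides of $H$.
\end{definition}

\begin{lem}\label{l:walls}
Let $\xx,\xx'\in[0,1)^t$.  Suppose that for every jumping wall
$\{e^\alpha=r\}$ we have $e^\alpha(\xx)\geq r$ if and only if
$e^\alpha(\xx')\geq r$.  Then $\Jj(\xx\cdot\cC)=\Jj(\xx'\cdot\cC)$.
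\end{lem}

\begin{proof}
Adding a small vector with positive entries to $\xx$ or to $\xx'$
changes none of the integers $\floor{e^\alpha}$.  So we may assume that
the segment $[\xx,\xx']$ lies in $(0,1)^t$, has its ends on no
candidate, and crosses the candidates one at a time.  If the ideal
changed at one of these crossings, that candidate would be a jumping
wall separating $\xx$ from $\xx'$.
\end{proof}

\section{The irregularity}
\label{s:irregularity}

We first fix the coverings and the faces, following \cite{Na}.  We then
state the formula and prove it.

\subsection{The coverings}

The data are a reduced plane curve $C$, a partition
$\cC=(C_1,\ldots,C_t)$ of it (so $C=\sum_iC_i$), a line $H_\infty$,
positive integers $\nn=(n_1,\ldots,n_s)$, and a $t\times s$ matrix
$M=[m_j^i]$ of non-negative integers.  Put $C_0=H_\infty$, $d_0=1$,
$\cCb=(C_0,C_1,\ldots,C_t)$ and
\[
  \ell_j=\Big\lceil\frac1{n_j}\sum_{i=1}^tm_j^id_i\Big\rceil,\qquad
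  m_j^0=n_j\ell_j-\sum_{i=1}^tm_j^id_i .
\]
Let $\Mb$ be $M$ with the row $(m_1^0,\ldots,m_s^0)$ added on top.  The
standard $\bigoplus_j\ZZ/n_j\ZZ$-covering $S(\nn,M,\cC,H_\infty)$ is the
one defined by the relations $n_jL_j\sim\sum_{i=0}^tm_j^iC_i$, where
$L_j$ has degree $\ell_j$.  Outside $C+H_\infty$ it is the \'etale
covering of degree $N=n_1\cdots n_s$ given by
\begin{equation}\label{eq:kummer}
  z_j^{n_j}=\prod_{i=0}^tF_i^{m_j^i},\qquad 1\leq j\leq s,
\end{equation}
where $F_i$ is a homogeneous equation of $C_i$ and $z_j$ is the fibre
coordinate of $\Oo_{\PP^2}(\ell_j)$.  Let $S$ be its normalization,
assumed connected.  Let $Y$ be any desingularization of $S$ and
$p:Y\to\PP^2$ the induced morphism.  The irregularity is the birational
invariant $q(S)=h^1(Y,\Oo_Y)$.

The characters of the group are indexed by the vectors $a\in\ZZ^s$ with
$0\leq a^j<n_j$.  For such a vector and for $0\leq i\leq t$ put
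\[
  \xi_a^i=\sum_j\frac{m_j^ia^j}{n_j},\qquad x_a^i=\fpart{\xi_a^i},\qquad
  \xx_a=(x_a^1,\ldots,x_a^t),\qquad \xb_a=(x_a^0,\xx_a).
\]
For subsets $U$ of $\RR^t$ and of $\RR^{t+1}$ respectively, put
\[
  |U|_{\nn}^M=\card\{a\mid\xx_a\in U\},\qquad
  |U|_{\nn}^{\Mb}=\card\{a\mid\xb_a\in U\}.
\]

\subsection{Faces}

Let $\Hh$ be any locally finite family of rational affine hyperplanes of
$\RR^t$ that contains the coordinate hyperplanes and the jumping walls
of $\cC$.  The family used in \cite{Na} is of this kind, by
Lemma~\ref{l:relevant}.

A \emph{face} is a non-empty intersection $W$ of members of $\Hh$; we
allow $W=\RR^t$.  Remove from $W$ the members of $\Hh$ that do not
contain it.  The connected components of what remains are the
\emph{cells} of $W$, and they form a set $\Uu(W)$.  Every
$\xx\in\RR^t$ lies in exactly one cell of exactly one face, that face
being the intersection of the members of $\Hh$ through $\xx$.

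A cell $U$ is open in its face, and each member of $\Hh$ either contains
$U$ or misses it.  By Lemma~\ref{l:walls}, $\Jj(\xx\cdot\cC)$ is
therefore constant on $U\cap[0,1)^t$.  Denote its value by
$\Jj(U\cdot\cC)$.

A face $W$ is \emph{distinguished} if $h_{\cC}$ has a constant value
$h_{\cC}(W)$ on it.  The set of distinguished faces is denoted by
$\FFF(\cC)$.  The same definitions apply to $\cCb$, in $\RR^{t+1}$.

\subsection{The formula}

In the sums below, cells that miss the unit cube have coefficient zero.
Faces whose height is not an integer define no line bundle and are left
out, as they are in \cite{Na}.

\begin{thm}[Naie]\label{th:q}
If $H_\infty$ is transverse to $C$, then
\begin{equation}\label{eq:q}
  q(S)=\sum_{W\in\FFF(\cC)}\sum_{U\in\Uu(W)}|U|_{\nn}^M\cdot
  h^1\big(\PP^2,\Oo_{\PP^2}(-3+h_{\cC}(W))\otimes\Jj(U\cdot\cC)\big).
\end{equation}
For every position of $H_\infty$, whether or not the covering is
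branched along it,
\begin{equation}\label{eq:qbar}
  q(S)=\sum_{W\in\FFF(\cCb)}\sum_{U\in\Uu(W)}|U|_{\nn}^{\Mb}\cdot
  h^1\big(\PP^2,\Oo_{\PP^2}(-3+h_{\cCb}(W))\otimes\Jj(U\cdot\cCb)\big).
\end{equation}
\end{thm}

\begin{proof}
\emph{First step: the sheaf $p_*\omega_Y$.}  For each $a$ consider
\[
  w_a=\prod_{j=1}^sz_j^{a^j}\Big/\prod_{i=0}^tF_i^{\floor{\xi_a^i}} .
\]
It is a rational section of $p^*\Oo_{\PP^2}(k_a)$, where, since
$n_j\ell_j=\sum_{i=0}^tm_j^id_i$,
\[
  k_a=\sum_ja^j\ell_j-\sum_{i=0}^td_i\floor{\xi_a^i}
  =\sum_{i=0}^td_ix_a^i=h_{\cCb}(\xb_a).
\]
We claim that
\begin{equation}\label{eq:sheaf}
  p_*\omega_Y\simeq
  \bigoplus_a\Oo_{\PP^2}(k_a-3)\otimes\Jj(\xb_a\cdot\cCb).
\end{equation}

Fix $P\in\PP^2$ and a standard affine chart containing it, with
coordinates $u,v$.  In this chart the $F_i$ become polynomials $f_i$,
and the $z_j$ and $w_a$ become rational functions on $Y$.  By
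(\ref{eq:kummer}), the $1/w_a$ form a basis of $\CC(Y)$ over $\CC(u,v)$,
and $|w_a|=\prod_{i=0}^t|f_i|^{x_a^i}$.  Hence every rational $2$-form
on $Y$ can be written uniquely as
\[
  \theta=\sum_a\frac{p^*\eta_a}{w_a},
\]
where $\eta_a$ is a rational section of
$\omega_{\PP^2}(k_a)\simeq\Oo_{\PP^2}(k_a-3)$.  The $\eta_a$ do not
depend on the chart.  In our chart, write $\eta_a=g_a\,du\wedge dv$.

The $N$ points of a general fibre of $p$ are obtained from one of them
by the substitutions $z_j\mapsto\zeta_jz_j$ with $\zeta_j^{n_j}=1$.
Such a substitution multiplies $w_a$ by $\zeta^a=\prod_j\zeta_j^{a^j}$.
The characters $\zeta\mapsto\zeta^a$ are orthogonal, so
\[
  \sum_\zeta\Big|\sum_a\zeta^{-a}\frac{g_a}{w_a}\Big|^2
  =N\sum_a\Big|\frac{g_a}{w_a}\Big|^2 .
\]
Integrating over a small ball $B$ centred at $P$ gives
\begin{equation}\label{eq:parseval}
  \int_{p^{-1}(B)}|\theta|^2
  =N\sum_a\int_B\frac{|g_a\,du\wedge dv|^2}{\prod_{i=0}^t|f_i|^{2x_a^i}}.
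\end{equation}
The left side is finite if and only if every term on the right is.  By
Lemma~\ref{l:integrals}, this says that $\theta\in(p_*\omega_Y)_P$ if
and only if $g_a\in\Jj(\xb_a\cdot\cCb)_P$ for all $a$.  So
$\theta\mapsto(\eta_a)_a$ is the isomorphism (\ref{eq:sheaf}).

For rational $\xx\in[0,1)^t$ put
\[
  \sigma_{\cC}(\xx)=h^1\big(\PP^2,
  \Oo_{\PP^2}(\ceil{h_{\cC}(\xx)}-3)\otimes\Jj(\xx\cdot\cC)\big),
\]
and define $\sigma_{\cCb}$ in the same way.  Serre duality, the
Grauert--Riemenschneider theorem and (\ref{eq:sheaf}) give
\begin{equation}\label{eq:sum}
  q(S)=h^1(Y,\omega_Y)=h^1(\PP^2,p_*\omega_Y)
  =\sum_a\sigma_{\cCb}(\xb_a).
\end{equation}
Suppose that $H_\infty$ is transverse to $C$.  Then
$\Jj(\xb_a\cdot\cCb)=\Jj(\xx_a\cdot\cC)$: by
Lemma~\ref{l:integrals}(ii) the two ideals agree off $H_\infty$, and by
(\ref{eq:local}) both are trivial along $H_\infty$.  Moreover
$k_a=x_a^0+h_{\cC}(\xx_a)$ is an integer and $0\leq x_a^0<1$, so
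$k_a=\ceil{h_{\cC}(\xx_a)}$.  In this case, therefore, we also have
\begin{equation}\label{eq:sumT}
  q(S)=\sum_a\sigma_{\cC}(\xx_a).
\end{equation}

\medskip
\emph{Second step: only distinguished faces contribute.}  Let
$\xx\in[0,1)^t$ be rational and let $U\in\Uu(W)$ be its cell.  If
$h_{\cC}(\xx)$ is not an integer, then $\sigma_{\cC}(\xx)=0$ by Nadel's
theorem.

Suppose that $h_{\cC}(\xx)$ is an integer and that $W$ is not
distinguished.  Since $U$ is open in the rational affine space $W$, it
contains rational points $\yy$ arbitrarily close to $\xx$ with
$h_{\cC}(\yy)<h_{\cC}(\xx)$.  Such a $\yy$ lies in $[0,1)^t$, because
the coordinate hyperplanes belong to $\Hh$.  Thus
$\Jj(\xx\cdot\cC)=\Jj(\yy\cdot\cC)$, and Nadel's theorem, applied to
$\yy$ with $k=h_{\cC}(\xx)$, again gives $\sigma_{\cC}(\xx)=0$.

In the remaining case $W$ is distinguished, its height is an integer,
and
\[
  \sigma_{\cC}(\xx)=h^1\big(\PP^2,
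  \Oo_{\PP^2}(-3+h_{\cC}(W))\otimes\Jj(U\cdot\cC)\big).
\]
Grouping the terms of (\ref{eq:sumT}) by cells now gives (\ref{eq:q}).
The same argument, applied to $\cCb$ and (\ref{eq:sum}), gives
(\ref{eq:qbar}).
\end{proof}

\section{Examples}
\label{s:examples}

For $s=t=1$ and $M=[1]$ the jumping walls are the jumping numbers in
$(0,1)$, and (\ref{eq:q}) is (\ref{eq:cyclic}).  Here is a
non-transverse case in which the result can be checked independently.

\begin{exa}
Consider $z^n=(uv-1)(uv-2)$.  The curve $C=C_1$ is the union of two
conics, tangent to each other at two points of $H_\infty$.  In suitable
coordinates at either point, the conics are $v_1=u_1^2$ and
$v_1=2u_1^2$, and $H_\infty$ is $u_1=0$.  Two blow-ups resolve this
singularity, with
\[
  (k^1,e^1)=(1,\,x^0+2x^1),\qquad (k^2,e^2)=(2,\,x^0+4x^1).
\]
On $[0,1)^2$ the condition imposed by the first exceptional curve
follows from that imposed by the second, and $e^2=h_{\cCb}$.  So the
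jumping walls are $h_{\cCb}=3$ and $h_{\cCb}=4$, and both are
distinguished.  The local ideals on them are $(u_1,v_1)$ and
$(u_1^2,v_1)$.  They impose two conditions on constants and four
conditions on linear forms, and no non-zero form satisfies these
conditions.  Both superabundances therefore equal $1$.  Since
$k_a=\ceil{4a/n}$, formula (\ref{eq:qbar}) gives
\[
  q(S)=\card\{a\mid n/2<a<n\}=\floor{(n-1)/2}.
\]
Indeed, the surface is birationally ruled over the curve
$z^n=(w-1)(w-2)$, which has this genus.  (The lattice point count
printed for this covering in \cite[Example~4.4]{Na} is too large by
one.)
\end{exa}

\appendix
\section{Relevant divisors}

The walls in \cite[Definitions~2.3 and \S3.2]{Na} are the candidates
across which the ideal jumps and which come from a \emph{relevant}
exceptional curve; the jump may take place outside the unit cube.  An
exceptional curve meeting the rest of $\mu^{-1}(C)$ in at least three
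points is relevant.  The next lemma therefore shows that these walls
include all those of Definition~\ref{d:wall}, which is the only use we
make of it.  It is a form of a result of K.~Smith and H.~Thompson
\cite{ST}, extended to mixed multiplier ideals in
\cite[Proposition~2.2]{Na}.

\begin{lem}\label{l:relevant}
If $C$ is reduced, every jumping wall has an equation $e^\rho(\xx)=r$,
where $E_\rho$ is exceptional and
$\sum_{\alpha\neq\rho}E_\alpha\cdot E_\rho\geq3$.
\end{lem}

\begin{proof}
Let $H$ and $\yy$ be as in Definition~\ref{d:wall}.  For small
$\varepsilon>0$ there are a point $P\in C$ and a germ $g$ that belongs
to $\Jj((1-\varepsilon)\yy\cdot\cC)_P$ but not to $\Jj(\yy\cdot\cC)_P$.
For the curves $E_\alpha$ that meet $\mu^{-1}(P)$ put
\[
  b^\alpha=\ord_{E_\alpha}g+k^\alpha+1-e^\alpha(\yy).
\]
By the choice of $g$, all the $b^\alpha$ are non-negative and at least
one is zero.  On a component of the strict transform of $C_i$ we have
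$b^\alpha\geq1-y^i>0$.  The union of our curves is connected, so there
is an exceptional $E_\rho$ with $b^\rho=0$ that meets some $E_\alpha$
with $b^\alpha>0$.

Near $\mu^{-1}(P)$, the divisor of $\mu^*(g\,du\wedge dv)$ is
$\sum_\alpha(b^\alpha-1)E_\alpha+\mu^*(\yy\cdot\cC)+R$, where $R$ is
effective and does not contain $E_\rho$.  By adjunction,
\[
  -2=(K_X+E_\rho)\cdot E_\rho
  =\sum_{\alpha\neq\rho}(b^\alpha-1)E_\alpha\cdot E_\rho+R\cdot E_\rho
  >-\sum_{\alpha\neq\rho}E_\alpha\cdot E_\rho .
\]
Finally, $b^\rho=0$ says that $\yy$ lies on the candidate
$e^\rho(\xx)=\ord_{E_\rho}g+k^\rho+1$.  This candidate must be $H$.
\end{proof}

\end{document}
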